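\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\begin{document}

\title[Tails of fixed points of the smoothing transform]
{Tails of fixed points of the smoothing transform via a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a nonconstant solution of $R=_d\sum_{i=1}^N A_iR_i+B$ with real
weights, and let $\alpha$ be the larger root of $N\E|A_1|^s=1$. Buraczewski,
Damek and Zienkiewicz proved, under mild assumptions, that both tails of $R$
are bounded below by a multiple of $t^{-\alpha}$. We give a short elementary
proof of their theorem. One use of the equation yields a linear inequality for
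$\P[|R|>t]$. The function $t^{-\alpha}+t^{-\alpha-\delta}$ satisfies the
opposite inequality for large $t$, and a maximum principle compares the two.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $N>1$ and a real random vector $(A_1,\ldots,A_N,B)$ whose first
$N$ coordinates are i.i.d. The variable $B$ may depend on them, and it may
vanish. The law of a real random variable $R$ is a fixed point of the
associated smoothing transform if
\begin{equation}\label{eq}
R=_d\sum_{i=1}^N A_iR_i+B,
\end{equation}
where $R_1,\ldots,R_N$ are independent copies of $R$, independent of
$(A_1,\ldots,A_N,B)$. A solution is called nontrivial if it is not a.s.\
constant. Such equations arise for branching random walks, recursive algorithms
and kinetic models; references can be found in \cite{BDZ}.

The tail exponent of $R$ is read off from
\[
m(s)=\sum_{i=1}^N\E|A_i|^s,\qquad s>0.
\]
Put $s_1=\sup\{s: m(s)<\infty\}$. Our purpose is to give a simple proof of the
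following result of Buraczewski, Damek and Zienkiewicz
(\cite{BDZ}, Theorem~1.1).

\begin{theorem}\label{main}
Assume the following:
\begin{itemize}
\item the law of $\log|A_1|$, given $A_1\neq0$, is nonlattice;
\item $A_1$ takes each of the two signs with positive probability;
\item $m(\gamma)=m(\alpha)=1$ for some $0<\gamma<\alpha<s_1$;
\item $\E|B|^{\gamma+\varepsilon}<\infty$ for some $\varepsilon>0$.
\end{itemize}
Then every nontrivial solution of \eqref{eq} with
$\E|R|^{\gamma+\varepsilon}<\infty$ satisfies
\[
\liminf_{t\to\infty}t^\alpha\P[R>t]>0
\quad\text{and}\quad
\liminf_{t\to\infty}t^\alpha\P[R<-t]>0.
\]
\end{theorem}

The first assumption will be used only to ensure that
$\P[|A_1|\notin\{0,1\}]>0$. This makes $m$ strictly convex on $(0,s_1)$, so
that
\begin{equation}\label{convex}
m<1\ \text{ on }(\gamma,\alpha)
\qquad\text{and}\qquad
m>1\ \text{ on }(\alpha,s_1).
\end{equation}

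\begin{rem}
The assumption on signs enters only in the last paragraph of the proof. Without
it we still obtain $\liminf_{t\to\infty}t^\alpha\P[|R|>t]>0$
(Proposition~\ref{abs}), which covers positive solutions. Independence of the
weights $A_i$ from one another is not used at all.
\end{rem}

If in addition $\E|B|^\alpha<\infty$, then $t^\alpha\P[R>t]$ and
$t^\alpha\P[R<-t]$ have a common limit $K$, by the implicit renewal theory of
Jelenkovi\'c and Olvera-Cravioto (\cite{JO1}, Theorem~4.6; see also \cite{BDZ},
Corollary~1.3). Theorem~\ref{main} then says that $K>0$. We do not use the
existence of this limit.

The proof in \cite{BDZ} iterates \eqref{eq} on a tree. It needs a uniform
version of the Bahadur--Rao theorem, an estimate for a random walk kept below a
barrier, and inclusion--exclusion over a sparse set of vertices. Buraczewski and
Mentemeier \cite{BM} carried that scheme over to matrix weights. Under stronger
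moment assumptions on $B$, positivity of $K$ has been studied by two other
methods. The papers \cite{ADM,BDMM} use holomorphic continuation of $\E|R|^z$.
Jelenkovi\'c and Olvera-Cravioto \cite{JO2} first treat the equation with a
maximum in place of the sum by implicit renewal theory, and then apply L\'evy's
symmetrization. They require that $B$ is not determined by the weights, which
excludes $B=0$. For $N=1$ and $A_1>0$, Buraczewski and Damek \cite{BD} gave a
short deduction of the lower bound from unboundedness of the support, taking
the Kesten--Goldie theorem and Cram\'er's estimate as input.

The argument below involves no tree, change of measure, renewal theory or large
deviations. Its tools are the theorems of Fubini and of monotone convergence,
and H\"older's inequality. It rests on the observation that at most one summand
in \eqref{eq} can exceed all the others put together. The corresponding events
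are disjoint, so there are no intersections to estimate, and the tail of $|R|$
satisfies a linear inequality.

Some of the ideas are borrowed. Looking for one dominant term is also the
starting point of \cite{BDZ}, and Lemma~\ref{unbounded} is proved as in the
first half of Lemma~3.1 there. For positive weights and $B=0$, a different
reduction to a linear problem, by size-biasing, is due to Guivarc'h \cite{Gu}
and Liu \cite{Liu}. Comparison with sub- and supersolutions was used for other
tail regimes by Grey \cite{Gr} and by Alsmeyer and Dyszewski \cite{AD}.
Correcting an almost harmonic function by a term of lower order is a standard
device of the Lyapunov function method; see \cite{MPW}.

In Section~\ref{sec:op} we introduce a positive linear operator and prove three
inequalities for it. Theorem~\ref{main} is deduced from them in
Section~\ref{sec:proof}. Its assumptions are in force throughout.

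\section{Linear operator generated by the equation}\label{sec:op}

Let $S=\sum_{j=1}^NA_jR_j+B$, so that $S=_dR$, and put
\[
Q_i=|A_i|+|B|+\sum_{j\neq i}|A_jR_j|,\qquad i=1,\ldots,N.
\]
Then
\begin{equation}\label{Q}
|S-A_iR_i|\le Q_i,
\qquad\text{and $R_i$ is independent of $(A_i,Q_i)$.}
\end{equation}
For a bounded Borel function $u$ on $[1,\infty)$ define
\[
Tu(t)=\sum_{i=1}^N
\E\Bigl[u\Bigl(\frac{t+Q_i}{|A_i|}\Bigr);\,A_i\neq0\Bigr],\qquad t\ge1.
\]
The term $|A_i|$ was included in $Q_i$ to keep the argument of $u$ in
$[1,\infty)$. The operator $T$ is linear and preserves pointwise inequalities.
We apply it to the functions
\[
f(t)=\P[|R|>t]\qquad\text{and}\qquad p_s(t)=t^{-s},\quad 0<s<s_1.
\]

\begin{prop}\label{three}
The following inequalities hold.
\begin{enumerate}
\item[(a)] $Tf\le f$ on $[1,\infty)$.
\item[(b)] $Tp_s\le m(s)p_s$ on $[1,\infty)$, for $0<s<s_1$.
\item[(c)] There are $\delta>0$ and $t_0\ge1$ such that
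$h=p_\alpha+p_{\alpha+\delta}$ satisfies $Th\ge h$ on $(t_0,\infty)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) On the event $\{|A_iR_i|>t+Q_i\}$ we have $|S|>t$, and also
$|A_iR_i|>|A_jR_j|$ for all $j\neq i$. These $N$ events are therefore disjoint
subsets of $\{|S|>t\}$. By the independence in \eqref{Q},
\[
f(t)\ge\sum_{i=1}^N\P\bigl[|A_iR_i|>t+Q_i\bigr]=Tf(t).
\]

(b) By the definition of $T$,
\begin{equation}\label{power}
Tp_s(t)=m_t(s)\,p_s(t),\qquad\text{where}\quad
m_t(s)=\sum_{i=1}^N\E\bigl[|A_i|^s(1+Q_i/t)^{-s}\bigr].
\end{equation}
By monotone convergence, $m_t(s)\uparrow m(s)$ as $t\uparrow\infty$. In
particular, (b) holds.

(c) We need a rate for this convergence at $s=\alpha$. Since
$\E|A_jR_j|^\gamma=\E|A_j|^\gamma\,\E|R|^\gamma$, every summand of $Q_i$ has a
finite moment of order $\gamma$, and so does $Q_i$. Fix $\sigma\in(\alpha,s_1)$
and take $\delta\in(0,1/2]$ so small that $\alpha+\delta<s_1$ and
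$2\delta\sigma/(\sigma-\alpha)\le\gamma$. H\"older's inequality gives
\[
\E\bigl[|A_i|^\alpha Q_i^{2\delta}\bigr]
\le\bigl(\E|A_i|^\sigma\bigr)^{\alpha/\sigma}
\bigl(\E Q_i^{2\delta\sigma/(\sigma-\alpha)}\bigr)^{1-\alpha/\sigma}<\infty.
\]
For $x\ge0$ we have
$1-(1+x)^{-\alpha}\le\min\{1,\alpha x\}\le(\alpha x)^{2\delta}$. As
$m(\alpha)=1$, it follows that
\[
0\le 1-m_t(\alpha)\le
(\alpha/t)^{2\delta}\sum_{i=1}^N\E\bigl[|A_i|^\alpha Q_i^{2\delta}\bigr]
=O(t^{-2\delta}).
\]
Hence, by \eqref{power}, as $t\to\infty$,
\[
t^{\alpha+\delta}\bigl(Th(t)-h(t)\bigr)
=t^\delta\bigl(m_t(\alpha)-1\bigr)+m_t(\alpha+\delta)-1
\longrightarrow m(\alpha+\delta)-1.
\]
The limit is strictly positive by \eqref{convex}, which proves (c).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

To compare $f$ with $h$ we must first know that $f$ does not vanish.

\begin{lem}\label{unbounded}
We have $f(t)>0$ for every $t\ge1$.
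\end{lem}

\begin{proof}
Otherwise there is a smallest compact interval $I$ with $\P[R\in I]=1$. Its
length is positive, because $R$ is nontrivial. Write $S=A_1R_1+Z$, where
$(A_1,Z)$ is independent of $R_1$. Since $S\in I$ a.s., Fubini's theorem shows
that $\P[aR_1+z\in I]=1$ for almost every value $(a,z)$ of $(A_1,Z)$. For such a
pair $aI+z\subset I$, and so $|a|\le1$. Thus $|A_1|\le1$ a.s. Then $m$ is
nonincreasing, which contradicts \eqref{convex}.
\end{proof}

The next step is the maximum principle.

\begin{prop}\label{abs}
There is $c>0$ such that $\P[|R|>t]\ge ct^{-\alpha}$ for all $t\ge1$.
\end{prop}

\begin{proof}
Take $h$ and $t_0$ from Proposition~\ref{three}(c). Let $c=f(t_0)/2$, which is
positive by Lemma~\ref{unbounded}, and let $u=ch-f$. Then
\begin{equation}\label{sub}
u\le0\ \text{ on }[1,t_0]
\qquad\text{and}\qquad
u\le Tu\ \text{ on }(t_0,\infty).
\end{equation}
The first inequality holds because $h\le2$ and $f$ is nonincreasing. The second
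follows from parts (a) and (c) of Proposition~\ref{three}.

Fix $\beta\in(\gamma,\alpha)$ and put
\[
M=\sup_{t\ge1}\,t^\beta\max\{u(t),0\}.
\]
This number is finite, since $u\le ch\le2cp_\beta$. From $u\le Mp_\beta$,
\eqref{sub} and Proposition~\ref{three}(b) we get
\[
u\le Tu\le M\,Tp_\beta\le m(\beta)M\,p_\beta
\qquad\text{on }(t_0,\infty).
\]
As $u\le0$ on $[1,t_0]$, this yields $M\le m(\beta)M$. But $m(\beta)<1$ by
\eqref{convex}, so $M=0$. Therefore $f\ge ch\ge cp_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
It remains to pass from $|R|$ to the two tails. Since $A_1$ takes both signs and
$Q_1$ is finite, there are $k\ge1$ and $\eta>0$ such that each of the disjoint
events
\[
G_+=\{A_1\ge1/k,\ Q_1\le k\},\qquad G_-=\{A_1\le-1/k,\ Q_1\le k\}
\]
has probability at least $\eta$. Both are independent of $R_1$. Let $t\ge k$. On
$G_+\cap\{R_1>2kt\}$ and on $G_-\cap\{R_1<-2kt\}$ we have $A_1R_1>2t\ge t+Q_1$,
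and hence $S>t$ by \eqref{Q}. Proposition~\ref{abs} now gives
\[
\P[R>t]\ge\eta\,\P[R>2kt]+\eta\,\P[R<-2kt]
\ge\eta c\,(2k)^{-\alpha}\,t^{-\alpha}.
\]
Interchanging $G_+$ and $G_-$ gives the same bound for $\P[R<-t]$.
\end{proof}

\end{document}
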